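\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\var}{var}
\newcommand{\B}{\mathbf}
\newcommand{\om}{\omega}

\begin{document}

\title{Distributive varieties of monoids with non-trivial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety of monoids is distributive if its subvariety lattice is distributive. Gusev and Vernikov found the non-group varieties for which this lattice is a chain, and Gusev later found all aperiodic distributive varieties. We drop aperiodicity. We determine all distributive varieties that satisfy no identity $x^2\approx x^{2+m}$, in particular all non-periodic ones, and all non-completely regular distributive varieties whose idempotents are central on one side.
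\end{abstract}

\keywords{Monoid, variety, lattice of varieties, chain, distributive lattice}
\subjclass[2010]{Primary 20M07, secondary 08B15}

\maketitle
\tableofcontents

\section{Introduction and summary}

A monoid variety $\B V$ is a \emph{chain} variety if its subvariety lattice $L(\B V)$ is a chain, and it is \emph{distributive} if $L(\B V)$ is distributive. The varieties of all commutative monoids~\cite{Head} and of all band monoids~\cite{Wismath} are classical distributive varieties. Gusev and Vernikov~\cite{GV} classified the non-group chain varieties, with the distributive ones as the eventual goal. Describing the latter modulo groups is Problem~6.9 of the survey~\cite{GLV}.

The best result so far is due to Gusev. In three papers~\cite{Gcen,Gcom,Gall} he classified the distributive varieties of \emph{aperiodic} monoids, that is, monoids with trivial subgroups. This leaves the varieties that contain a non-trivial group, and among them all non-periodic varieties. We know of no classification of these outside the commutative and completely regular cases. Completely regular varieties, which consist of unions of groups, have a theory of their own and are not considered here.

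Call a variety \emph{exceptional} if, for some $m\ge1$, it satisfies $x^2\approx x^{2+m}$ and violates both $x^2y\approx x^2yx^m$ and $yx^2\approx x^myx^2$. The last two identities say that $ea=eae$, respectively $ae=eae$, for every idempotent $e$ and every element $a$. No non-group chain variety is exceptional. We classify the distributive varieties that are neither completely regular nor exceptional.

The statement needs some notation. Words are written in bold. Put
\[
\sigma_1:\ xyzxty\approx yxzxty,\qquad \sigma_2:\ xzytxy\approx xzytyx,\qquad \sigma_3:\ xzxyty\approx xzyxty.
\]
A \emph{frame} is a quadruple of words
\[
\B p=\prod_{i=1}^kz_it_i,\qquad \B q=t\prod_{i=k+1}^\ell z_it_i,\qquad \B r=\prod_{i=\ell+1}^nt_iz_i,\qquad \B f=\prod_{i=1}^nz_{\pi(i)},
\]
where $0\le k\le\ell\le n$ and $\pi\in S_n$. In formulas without $\B q$ we assume that $k=\ell$. When an identity $x^n\approx x^{n+m}$ is in force, $\om$ denotes a multiple of $m$ greater than $\max(n,2)$, and a negative $j$ in $x^{\om+j}$ is read modulo $m$. We write $y^{[j]}=x^{\om+j}yx^{\om-j}$. The following systems run over all frames:
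\begin{align*}
\Pi_1&:\ \B p\,x\B fx\,\B r\approx\B p\,x^2\B f\,\B r,\\
\Pi_1'&:\ \B p\,x\B fx\,\B r\approx\B p\,x\B fx\,\B r\,x^m,\\
\Pi_2&:\ \B p\,yy'\,\B q\,y\B fy'\,\B r\approx\B p\,y'y\,\B q\,y\B fy'\,\B r,\\
\Pi_3&:\ \B p\,y\B fy'\,\B q\,yy'\,\B r\approx\B p\,y\B fy'\,\B q\,y'y\,\B r,\\
\Pi_3'&:\ \B p\,y\B fy'\,\B q\,\B s_0\,\B r\approx\B p\,y\B fy'\,\B q\,\B s_1\,\B r,
\end{align*}
where $\B s_0=x^\om y\,(y')^{[1]}$ and $\B s_1=x^\om(y')^{[1]}\,y$. Let
\[
\Psi_m=\{x^2\approx x^{2+m},\ x^2y\approx x^2yx^m,\ x^{m+1}y^{m+1}\approx y^{m+1}x^{m+1}\}.
\]
For $n,m\ge1$ put
\begin{align*}
\widehat{\B P}_n&=\var\{x^2y\approx yx^2,\ x^{2n+1}y\approx yx^{2n+1},\ \Pi_1,\ \Pi_2,\ \Pi_3\},\\
\widehat{\B Q}_n&=\var\{x^2y\approx xyx,\ x^ny\approx yx^n\},\\
\widehat{\B R}_n&=\var\{x^2y\approx yx^2,\ x^{2n+1}y\approx yx^{2n+1},\ \sigma_2,\ \sigma_3\},\\
\B K_m&=\var\{\Psi_m,\ xyx\approx xyx^{m+1}\},\\
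\B W_m&=\var\{\Psi_m,\ xyx\approx xyx^{m+1},\ x^\om y\approx yx^\om\},\\
\B U_m&=\var\{\Psi_m,\ xyxzx\approx x^{m+1}yxzx,\ \Pi_1',\ \Pi_2,\ \Pi_3'\}.
\end{align*}

\begin{theorem}\label{main}
Let $\B V$ be a monoid variety that is neither completely regular nor exceptional. Then $\B V$ is distributive if and only if $\B V$ or its dual is contained in one of
\[
\widehat{\B P}_n,\quad\widehat{\B Q}_n,\quad\widehat{\B R}_n,\quad\B K_m,\quad\B U_m,\quad\B Z\vee\B W_m,
\]
where $n,m\ge1$ and $\B Z$ is a distributive subvariety of the aperiodic variety $\var\Psi_1$.
\end{theorem}

The varieties $\B Z$ are known explicitly from~\cite{Gall}. Apart from three varieties of bands, every non-group chain variety lies, up to duality, in $\widehat{\B P}_1$, $\widehat{\B Q}_1$, $\widehat{\B R}_1$ or $\B K_1$. In particular, $\B K_1$ is the variety $\B K$ of~\cite{GV}. Our proof uses the classifications in~\cite{GV,Gcen,Gall} and does not reprove them.

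Groups do more than enter as a direct factor. For $m>1$, none of $\B K_m$, $\B W_m$, $\B U_m$ lies in the join of an aperiodic variety and a variety of Abelian groups of finite exponent. Our main tool is to conjugate a single occurrence of a letter by a group element. This shows that a variety is determined by its aperiodic part and by certain counts of letters modulo divisors of $m$.

Theorem~\ref{main} is not a complete solution of Problem~6.9. Together with~\cite{Gall}, it leaves only the varieties that contain a non-trivial group and are completely regular or exceptional.

Section~\ref{prel} collects known and elementary facts. Section~\ref{conj} solves the word problems that we need. Necessity is proved in Section~\ref{nec}, sufficiency in Sections~\ref{suf} and~\ref{sufU}, and Section~\ref{cor} gives some consequences.

\section{Preliminaries}\label{prel}

The set of letters of a word $\B u$ is $\con(\B u)$, and $\occ_x(\B u)$ is the number of occurrences of $x$ in $\B u$. The word $\B u(x,y,\dots)$ is obtained by deleting all other letters. We write $c_{\B u}(x,z)$ for the number of occurrences of $x$ before the first $z$, and we put $c_{\B u}(x,\infty)=\occ_x(\B u)$.

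A letter is \emph{simple} if it occurs once and \emph{multiple} if it occurs more often. The simple letters cut a word into \emph{blocks}. A letter is \emph{double} if it has exactly two occurrences and they lie in different blocks. The other multiple letters are \emph{heavy}. Two double letters are \emph{twins} if they occupy the same two blocks. An \emph{instance} of $\B w$ is a word $\B a\varphi(\B w)\B b$, where $\varphi$ is a substitution, possibly erasing.

Words $\B u,\B v$ are $\B X$-\emph{equivalent} if $\B X$ satisfies $\B u\approx\B v$. A set of words is \emph{stable} for $\B X$ if it is a union of equivalence classes, and $\B w$ is an \emph{isoterm} if $\{\B w\}$ is stable. An identity of $\B X\wedge\B Y$ has a deduction each step of which holds in $\B X$ or in $\B Y$. Hence a set that is stable for both $\B X$ and $\B Y$ is stable for $\B X\wedge\B Y$. For periodic $\B X$ put
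\[
\B X^\circ=\B X\wedge\var\{x^\om\approx x^{\om+1}\}.
\]
This is the largest aperiodic subvariety of $\B X$.

Let $S(\B w)$ be the monoid of factors of $\B w$ with a zero adjoined. As in~\cite{GV}, put
\begin{gather*}
\B C_n=\var\{x^n\approx x^{n+1},\,xy\approx yx\},\qquad \B D_1=\var S(xy),\qquad \B D_2=\var S(xyx),\\
\B E=\var\{x^2\approx x^3,\,x^2y\approx xyx,\,x^2y^2\approx y^2x^2\}.
\end{gather*}

\begin{lemma}[{\cite[Section~2, Lemma~4.1, Proposition~4.2]{GV}}]\label{facts}
Let $\B X$ be a monoid variety.
\begin{itemize}
\item[(i)] $S(\B w)\in\B X$ if and only if $\B w$ is an isoterm for $\B X$.
\item[(ii)] If $\B C_3\nsubseteq\B X$, then $\B X$ satisfies $x^2\approx x^{2+m}$ for some $m$. If $\B X$ is not completely regular, then $\B C_2\subseteq\B X$. If it is also non-commutative, then $\B D_1\subseteq\B X$.
\item[(iii)] Identities of $\B C_2$ preserve the sets of simple and multiple letters. Those of $\B D_1$ also preserve the order of simple letters. Those of $\B E$ also preserve the block in which a letter first occurs.
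\item[(iv)] If $\B D_1\subseteq\B X$ and $\B E\nsubseteq\B X$, then $\B X$ satisfies $x^ayx^b\approx yx^c$ for some $a\ge1$, $b\ge0$, $c\ge2$.\qed
\end{itemize}
\end{lemma}

The \emph{depth} $D(\B u,z)$ was introduced in~\cite[Section~3]{GV}. It equals $0$ if $z$ is simple. Otherwise it exceeds by $1$ the least depth of a letter whose first occurrence lies strictly between the first two occurrences of $z$. Here $\min\varnothing=\infty$.

\begin{proposition}[{\cite[Propositions~6.1 and~6.9, Lemmas~3.12 and~6.5]{GV}}]\label{K}
The lattice $L(\B K_1)$ is a chain. Every proper non-commutative subvariety of $\B K_1$ is defined within $\B K_1$ by an identity of one of the following forms:
\begin{itemize}
\item[(a)] $\alpha_k:\ x_ky_k\B w\approx y_kx_k\B w$, where $x_k$ and $y_k$ have depth $k\ge1$;
\item[(b)] $xzx\B w\approx zx^2\B w$, where $x\notin\con(\B w)$;
\item[(c)] $yy'zy\B w\approx yy'yz\B w$.
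\end{itemize}
There is one identity $\alpha_k$ for each $k$. The identities of the subvariety $\B F_k$ that it defines preserve the set of letters of depth $k$.\qed
\end{proposition}

\begin{proposition}[Gusev]\label{Gus}\leavevmode
\begin{itemize}
\item[(i)] An aperiodic variety with central idempotents is distributive if and only if it or its dual satisfies one of the systems
\[
\{x^2y\approx yx^2,\Pi_1,\Pi_2,\Pi_3\},\qquad\{x^2y\approx xyx\},\qquad\{x^2y\approx yx^2,\sigma_2,\sigma_3\}.
\]
\item[(ii)] Let $\B Z$ be a distributive aperiodic variety with commuting idempotents. For each frame, $\B Z$ satisfies an identity $\B px\B fx\B r\approx\B p\B f'\B r$ in which $x^2$ is a factor of $\B f'$. If $xyx$ is an isoterm for $\B Z$, then $\B Z$ satisfies $\sigma_3$ or $\Pi_2\cup\Pi_3$.
\item[(iii)] Let $\B f^*$ arise from $\B f$ by inserting squares of new letters between consecutive letters, and let $\B f^{**}$ arise from $\B f^*$ by inserting $x$ after each square. A variety is distributive if it satisfies
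\begin{gather*}
x^2\approx x^3,\quad x^2y^2\approx y^2x^2,\quad xyx^2\approx x^2yx,\quad xyxzx\approx xyxzx^2,\\
\B px\B f^*x\B r\approx\B px\B f^{**}x\B r,
\end{gather*}
and $\Pi_2$, $\Pi_3$ with $\B f^*$ in place of $\B f$, for all frames.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is~\cite[Theorem~1.1]{Gcen}. Part (iii) is the distributivity of the variety called $\B D_{11}$ in~\cite[Theorem~2.1]{Gall}.

Part (ii) is read off the list in the latter theorem. Each variety there is of one of three kinds. In the first kind, $xyx$ is equivalent to one of $xyx^2$, $x^2yx$, $x^2y$, $yx^2$. The second kind satisfies Gusev's system $\Phi_1$ and one of his systems $\Phi_2$, $\Phi_3$, up to duality. Erasing letters in these systems gives the required identities. The third kind satisfies $\sigma_3$. This identity lets us move all second occurrences in $\B f$ to the left of the first $x$ and all first occurrences in $\B f$ to the right of the second $x$.
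\end{proof}

\begin{remark}\label{filler}
We often apply an identity built on a frame so that $\B f$ is sent to a factor $\B w$ of a block of $\B u$. For this it suffices to match the occurrences in $\B w$ with distinct occurrences of the same letters outside $\B w$ and outside the images of $x,y,y'$. One takes a separate $z_i$ for each occurrence and lets the letters $t,t_i$ absorb the rest. A letter $z$ with $\B u\approx\B uz^\om$ can always be matched after appending copies of $z^\om$.
\end{remark}

\begin{lemma}\label{lift}
Let $xyx$ be an isoterm for a periodic variety $\B X$. Then identities of $\B X$ preserve the sequence of simple letters, the double letters and the blocks that these occupy. A word without heavy letters has the same equivalence class for $\B X$ as for $\B X^\circ$.
\end{lemma}

\begin{proof}
We have $\B D_1\subseteq\B X$, and the condition $\B u(y,t)=yty$ is preserved. A word without heavy letters is square-free, so $x^\om\approx x^{\om+1}$ never applies to it.
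\end{proof}

The following identities will be used throughout:
\begin{gather}
x^\om y\approx x^\om yx^\om,\label{semi}\\
x^{\om+1}y^{\om+1}\approx y^{\om+1}x^{\om+1}\approx(xy)^{\om+1}.\label{grp}
\end{gather}
By~\eqref{semi}, a factor $x^\om$ may be inserted or deleted anywhere to the right of another such factor. We do this without comment.

\begin{lemma}\label{groups}
Let a periodic variety satisfy~\eqref{semi}, and let all its completely regular subvarieties be commutative. Then it satisfies~\eqref{grp}. In particular, $\Psi_m$ implies~\eqref{semi} and~\eqref{grp}.
\end{lemma}

\begin{proof}
Let $M$ lie in the variety. For an idempotent $e$, the map $a\mapsto ea$ is a homomorphism onto the monoid $eM=eMe$. The idempotents form a band, so they commute. The units of $eM$ also commute.

Take $a,b\in M$ and put $e=a^\om$, $f=b^\om$, $h=ef$. The element $g=ea$ is a unit of $eM$, and $h\cdot ghg^{-1}=h$. Thus $h\le ghg^{-1}\le g^2hg^{-2}\le\cdots$. As $g$ has finite order, $gh=hg$. Therefore $a^{\om+1}b^{\om+1}=ghb=hab$. This is the product of the units $ha$ and $hb$ of $hM$, so it is symmetric in $a$ and $b$.

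Put $k=(ab)^\om$. Then $hk=h$. The product of $ka$ and $kb$ is a unit of the periodic monoid $kM$, so both are units and $kh=k$. Hence $k=h$ and $(ab)^{\om+1}=hab$.
\end{proof}

\begin{lemma}\label{notiso}
If $\B X$ satisfies $\Psi_m$ and $xyx$ is not an isoterm for $\B X$, then $\B X\subseteq\B K_m$.
\end{lemma}

\begin{proof}
This is clear if $\B X$ is completely regular. Otherwise $xyx\approx x^ayx^b$ with $a\ge2$ or $b\ge2$, and the right-hand side absorbs $x^m$ on the right.
\end{proof}

Let $\B X$ satisfy $x^n\approx x^{n+m}$, \eqref{semi} and~\eqref{grp}. For each of the identities
\[
x^{\om+j}\approx x^\om,\qquad t^{[j]}\approx x^\om t,\qquad yt\,y^{[j]}\approx yt\,x^\om y,
\]
the integers $j$ for which it holds in $\B X$ form a group containing $m$. Denote the positive generators of these groups by $e(\B X)$, $d_0(\B X)$ and $d_*(\B X)$, respectively. Each of them sends joins to least common multiples.

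\begin{lemma}\label{ed}
Identities of such a variety $\B X$ preserve $\occ_x$ modulo $e(\B X)$ and, for simple $t$, preserve $c(x,t)$ modulo $d_0(\B X)$. The functions $e$ and $d_0$ send meets to greatest common divisors.
\end{lemma}

\begin{proof}
For the first claim, delete all letters but $x$ and multiply by $x^\om$. If $d_0(\B X)>1$, then $\B X$ is non-commutative and so contains $\B D_1$. Deleting all letters but $x,t$ then gives $x^atx^b\approx x^{a'}tx^{b'}$. Multiply by $x^{\om-a'}$ on the left and by $x^{\om-b'}$ on the right to obtain $t^{[a-a']}\approx x^\om t$. Finally, a congruence preserved by two varieties is preserved by their meet.
\end{proof}

Inspection of the defining identities shows that $\B W_m^\circ=\B D_1$. It also shows that identities of $\B W_m$ preserve $c(x,t)$ modulo $m$ whenever $t$ is simple or $t=\infty$.

\section{Conjugation of letters and related notions}\label{conj}

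The analysis depends on whether the following identity holds:
\begin{equation}\label{second}
yt\,y^{[1]}\approx yt\,x^\om y.
\end{equation}
It says that conjugating a non-first occurrence of a letter has no effect beyond inserting $x^\om$.

\subsection{Tame varieties}

Call a periodic variety \emph{tame} if it satisfies~\eqref{semi}, \eqref{grp} and~\eqref{second}, and either lies in some $\B K_m$ or satisfies
\begin{equation}\label{first}
y^{[1]}\,ty\approx x^\om yty.
\end{equation}
The varieties $\B K_m$ are tame by~\eqref{grp}. The variety $\B W_m$ and all subvarieties of $\var\Psi_1$ satisfy both~\eqref{second} and~\eqref{first}. In this subsection $\B X$ is a fixed tame variety.

A \emph{group word} is a possibly empty product of words $x^{\om+1}$. For a group word $\B g$ put $\B g^{-1}=\B g^{\om-1}$.

\begin{lemma}\label{ins}
Let $\B u\approx\B v$ hold in $\B X$, and let $z$ occur in both sides but not in the group word $\B g$. Replacing the first $z$ by $\B gz\B g^{-1}$ in both sides gives an identity of $\B X$.
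\end{lemma}

\begin{proof}
Substitute $\B gz\B g^{-1}$ for $z$. Then restore the later occurrences by~\eqref{second} and~\eqref{semi}.
\end{proof}

Let $x\notin\con(\B u)$ and $f\in\mathbb Z^{\con(\B u)}$. Denote by $\B u_f$ the word in which the first occurrence of each $z$ is replaced by $z^{[f(z)]}$. By Lemma~\ref{ins},
\[
H(\B u)=\{f\mid x^\om\B u_f\approx x^\om\B u\text{ holds in }\B X\}
\]
is a group, and it is the same for equivalent words with the same letters. Put $\B b_0=1$ and
\[
\B b_k=x_{k-1}x_k^\om\,x_{k-2}x_{k-1}^\om\cdots x_0x_1^\om.
\]
The integers $j$ such that $\B X$ satisfies
\begin{equation}\label{eps}
x_k^{[j]}\B b_k\approx x^\om x_k\B b_k
\end{equation}
form a group. Let $d_k=d_k(\B X)$ be its positive generator. It divides $e(\B X)$, and for $k=0$ it agrees with the earlier definition. Put $d_\infty=1$ and $\delta(\B u,z)=d_{D(\B u,z)}$. Call $z$ a \emph{marker} of $\B u$ if $\delta(\B u,z)>1$. If $\B X$ is commutative, there are no markers. If~\eqref{first} holds, all markers are simple.

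\begin{lemma}\label{cross}
Let $\B u=\B ax^\om z\B b$, where the displayed $z$ is its first occurrence, and let $\delta(\B u,z)$ divide $j$. Then $\B X$ satisfies $\B u\approx\B az^{[j]}\B b$.
\end{lemma}

\begin{proof}
This is immediate if $z$ is simple or~\eqref{first} holds. So let $\B X\subseteq\B K_m$ and $k=D(\B u,z)>0$. Every non-first occurrence of a letter $y$ may then be replaced by $y^{\om+1}$.

Suppose that $k=\infty$. First occurrences of letters $y$ of infinite depth may also be replaced by $y^{\om+1}$. Indeed, treat them from right to left. When we reach $y$, the factor $\B g$ between its first two occurrences is already a group word, and
\[
y\B gy^{\om+1}\approx y^{\om+2}\B g\approx y^{\om+1}\B gy^{\om+1}.
\]
Do this in both words and apply~\eqref{grp}.

Now let $k$ be finite. Put $\B w_k=z$ and write $\B b=\B w_{k-1}\cdots\B w_0$, where $\B w_{k-1}\cdots\B w_i$ is the longest prefix of $\B b$ that contains no first occurrence of a letter of depth less than $i$. By the definition of depth, for $i\ge1$ every letter of $\B w_i$ has occurred twice by the end of $\B w_{i-1}$. So $\B w_i^\om$ may be inserted after $\B w_{i-1}$ in both words. This turns $\B b$ into the image of $\B b_k$ under $x_i\mapsto\B w_i$, and~\eqref{eps} applies.
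\end{proof}

\begin{lemma}\label{H}
Let $\B X$ be non-commutative.
\begin{itemize}
\item[(i)] $H(\B u)=\prod_z\delta(\B u,z)\mathbb Z$.
\item[(ii)] If $\B X$ satisfies $\B u\approx\B v$, then $c_{\B u}(y,z)\equiv c_{\B v}(y,z)\pmod{\delta(\B u,z)}$.
\item[(iii)] Identities of $\B X^\circ$ preserve the numbers $\delta(\B u,z)$ and the order of first occurrences of markers.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{cross} gives the inclusion $\supseteq$. Let $f\in H(\B u)$. We show by induction on $k=D(\B u,z)$ that $d_k$ divides $f(z)$. For $k=0$, delete the other letters of $\B u$. For $0<k<\infty$ we may assume that $\B X\subseteq\B K_m$.

Put $x_k=z$. Successively choose a letter $x_{i-1}$ of depth $i-1$ that first occurs between the first two occurrences of $x_i$. The second $x_i$ precedes the first $x_{i-2}$, because $x_i$ has depth $i$. Hence
\[
\B u(x_0,\dots,x_k)=x_k\B w,\qquad\B w=x_{k-1}\B a_{k-1}\cdots x_0\B a_0,
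\]
where $x_{i+1}\in\con(\B a_i)\subseteq\{x_{i+1},\dots,x_k\}$. The letter $x_i$ has depth $i$ in this word too, and the restriction of $f$ lies in $H(x_k\B w)$. By induction and the inclusion $\supseteq$, we may replace $f(x_i)$ by $0$ for $i<k$. Thus $x_k^{[f(z)]}\B w\approx x^\om x_k\B w$ holds in $\B X$.

Put $\B h_i=(\B a_{k-1}\cdots\B a_i)^{\om+1}$. On both sides replace $\B a_i$ by $\B a_i^{\om+1}$. For $1\le i<k$ replace the first $x_{i-1}$ by $\B h_i^{-1}x_{i-1}\B h_i$, and multiply by $\B h_0^{-1}$ on the right. By Lemma~\ref{ins} the result holds in $\B X$. Each $\B a_i$ has become $\B h_i^\om$, which reduces to $x_{i+1}^\om$. This is~\eqref{eps} with $j=f(z)$.

(ii) Put $f=c_{\B u}(y,\cdot)$ and $f'=c_{\B v}(y,\cdot)$. Take a new letter $x$, substitute $yx^{\om+1}$ for $y$, and multiply by $x^\om$ on the left. Move the powers of $x$ to the right end, conjugating the letters that they pass, and cancel them there by Lemma~\ref{ed}. In view of~\eqref{second} we get $x^\om\B u_f\approx x^\om\B v_{f'}$. Also $\B v_{f'}\approx\B u_{f'}$ by Lemma~\ref{ins}. So $f-f'\in H(\B u)$, and (i) applies.

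(iii) Applying $x^\om\approx x^{\om+1}$ changes neither depths nor the order of first occurrences. So consider an identity $\B u\approx\B v$ of $\B X$. It preserves $\delta$ by (i).

Suppose that markers $z,z'$ first occur in this order in $\B u$ and in the opposite order in $\B v$. By (ii), $c_{\B v}(z',z)\ge2$. So $z'$ is a multiple marker and $\B X\subseteq\B K_m$. The substitution $z\mapsto(z')^\om z$ therefore fixes the class of $\B v$. It turns $\B u$ into an equivalent word in which $z'$ has infinite depth. Then $\delta(\B u,z')=1$, a contradiction.
\end{proof}

\begin{proposition}\label{wp}
An identity $\B u\approx\B v$ holds in a tame variety $\B X$ if and only if it holds in $\B X^\circ$ and, for all letters $x$ and all markers $z$ of $\B u$,
\[
\occ_x(\B u)\equiv\occ_x(\B v)\pmod{e(\B X)},\qquad c_{\B u}(x,z)\equiv c_{\B v}(x,z)\pmod{\delta(\B u,z)}.
\]
\end{proposition}

\begin{proof}
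\emph{Necessity} follows from Lemmas~\ref{ed} and~\ref{H}.

\emph{Sufficiency}. Let $z_1,\dots,z_r$ be the markers of $\B u$ in order of first occurrence. By Lemma~\ref{H}(iii), this list is the same throughout the $\B X^\circ$-class of $\B u$. Consider tuples $g=(\B g_1,\dots,\B g_r,\B g_\infty)$ of group words such that $\B g_i$ contains none of $z_i,\dots,z_r$. Modulo $\B X$ they form a commutative monoid that is a union of groups. Let $\B w^g$ arise from $\B w$ by replacing the first $z_i$ with $\B g_iz_i\B g_i^{-1}$ for each $i$ and appending $\B g_\infty$. By Lemma~\ref{ins}, this action respects $\B X$-equivalence.

Take a step from $\B w=\B a\B c^\om\B b$ to $\B w'=\B a\B c^{\om+1}\B b$ within the $\B X^\circ$-class of $\B u$. Let $h$ have the entry $\B c^{\om+1}$ at $\infty$ and at the markers that first occur in $\B b$, and empty entries elsewhere. In $\B w'$, move a factor $\B c^{\om+1}$ through $\B b$, conjugating the letters that it passes. Depths do not change in this process. By~\eqref{second} and Lemma~\ref{cross}, only the conjugations at first occurrences of markers remain. So $\B w'\approx\B w^h$ and $\B w\approx\B w^{h^\om}\approx(\B w')^{h^{-1}}$ hold in $\B X$.

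It follows that $\B X$ satisfies $\B v\approx\B u^g$ and $\B u\approx\B v^{g'}$ for some $g,g'$. Then $\B u\approx\B u^{(gg')^\om}$, whence $\B u\approx\B u^{g^\om}$.

Apply the necessity part to $\B v\approx\B u^g$ and compare with the assumed congruences. We find that $\delta(\B u,z_i)$ divides $\occ_x(\B g_i)$ and that $e(\B X)$ divides $\occ_x(\B g_\infty)$. Lemma~\ref{cross} now lets us replace each $\B g_i$ by $\B g_i^\om$, one letter at a time. The intermediate words are $\B X^\circ$-equivalent to $\B u$, so they have the same numbers $\delta$. Thus $\B v\approx\B u^g\approx\B u^{g^\om}\approx\B u$.
\end{proof}

\subsection{Rigid varieties}

Call a variety \emph{rigid} if it satisfies some $\Psi_m$ and violates each of $\sigma_2$, $\sigma_3$ and $x^\om y\approx yx^\om$. We need one more identity:
\[
\eta:\ ytyx^\om\approx ytx^\om y.
\]

Several consequences of $\Psi_m$ are obtained in the same way. One puts $x^{\om+1}$ for a multiple letter and cancels one of its occurrences by inserting $x^{\om-1}$ next to a simple letter. This gives the following.
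\begin{itemize}
\item $\sigma_2$ implies~\eqref{second}, and $\sigma_3$ implies both~\eqref{second} and~\eqref{first}.
\item $\Pi_2$ implies the identity below, and hence~\eqref{first}:
\begin{equation}\label{comm1}
x^{\om+1}yty\approx yx^{\om+1}ty.
\end{equation}
\item $\Pi_3$ implies
\begin{equation}\label{comm2}
\B p\,y\B fx^\om\,\B q\,yx^{\om+1}\,\B r\approx\B p\,y\B fx^\om\,\B q\,x^{\om+1}y\,\B r,
\end{equation}
which gives~\eqref{second} when $x^\om$ is central.
\end{itemize}
So \emph{a variety that satisfies $\Psi_m$ and $\Pi_3$ and violates~\eqref{second} is rigid}.

\begin{lemma}\label{omega}
Let $\B X$ be rigid. Then $xyx$ is an isoterm for $\B X$, and the following sets are stable for $\B X$:
\begin{itemize}
\item the set $\Omega$ of words in which $t$ is simple and no $x$ precedes $t$;
\item the set $\Omega_j$ of words $\B w\in\Omega$ such that $\B w(y,t)=yty$ and the number of occurrences of $x$ before the second $y$ is $j$ modulo $d_*(\B X)$.
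\end{itemize}
The variety $\B X^\circ$ is rigid. Each of $\sigma_1$, $\eta$ holds in $\B X$ if and only if it holds in $\B X^\circ$.
\end{lemma}

\begin{proof}
The variety $\B K_m$ satisfies $\sigma_2$, so $xyx$ is an isoterm by Lemma~\ref{notiso}. An identity $tx^a\approx x^btx^c$ with $a,b\ge1$ would give $tx^\om\approx x^\om t$. Hence $\Omega$ is stable.

An identity with one side in $\Omega_j$ now yields $ytx^ayx^b\approx ytx^{a'}yx^{b'}$. Substitute $tx^{\om-a'}$ for $t$ and multiply by $x^{\om-b'}$ on the right. This shows that $d_*(\B X)$ divides $a-a'$.

The set $\Omega$ is also stable for $x^2\approx x^3$, so $x^\om$ is not central in $\B X^\circ$. Lemma~\ref{lift} deals with $\sigma_1,\sigma_2,\sigma_3$. If $\eta$ fails in $\B X$, then $\{ytyx^a\mid a\ge2\}$ is stable for $\B X$ and for $x^2\approx x^3$, so $\eta$ fails in $\B X^\circ$.
\end{proof}

Fix a rigid variety $\B X$. A heavy letter $x$ is \emph{relevant} to a double letter $y$ if the first $x$ lies in a later block than the first $y$. Two words are \emph{similar} if they agree in the following data.
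\begin{itemize}
\item[(S1)] The sequence of simple letters, the sets of double and heavy letters, the blocks occupied by each double letter, and the block in which each heavy letter first occurs.
\item[(S2)] The order, within a block, of
\begin{itemize}
\item a first and a second occurrence of double letters;
\item second occurrences of double letters that are not twins;
\item first occurrences of double letters that are not twins, if $\sigma_1$ fails in $\B X$;
\item the first occurrence of a heavy letter and the second occurrence of a double letter, if $\eta$ fails in $\B X$.
\end{itemize}
\item[(S3)] For each heavy letter $x$: the number $\occ_x$ modulo $e(\B X)$; the numbers $c(x,t)$, for simple $t$, modulo $d_0(\B X)$; and the number of occurrences of $x$ before the second $y$ modulo $d_*(\B X)$, whenever $x$ is relevant to $y$.
\end{itemize}

Let $\B U_m'$ be defined as $\B U_m$, but with $\Pi_3$ in place of $\Pi_3'$. Erasing $x$ in $\Pi_3'$ shows that $\B U_m\subseteq\B U_m'$.

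\begin{lemma}\label{heavy}
In $\B U_m'$, every occurrence of a heavy letter $x$ of a word $\B u$ may be replaced by $x^{\om+1}$.
\end{lemma}

\begin{proof}
In view of $xyxzx\approx x^{m+1}yxzx$, this is true if $\occ_x(\B u)\ge3$ or $\B u\approx\B ux^\om$. So let $x\B wx$ be a factor of a block. By induction on the length of $\B w$, every letter $z$ repeated in $\B w$ satisfies $\B u\approx\B uz^\om$. By Remark~\ref{filler}, $\Pi_1'$ applies and gives $\B u\approx\B ux^\om$.
\end{proof}

\begin{proposition}\label{wpU}
Let $\B X\subseteq\B U_m'$ be rigid. Then $\B X$-equivalent words are similar. Conversely, similar words are $\B X$-equivalent provided that $\B X\subseteq\B U_m$ or that the second occurrences of any twins have the same order in both words.
\end{proposition}

\begin{proof}
Conditions (S1) and (S3) follow from Lemmas~\ref{lift}, \ref{ed} and~\ref{omega}. If an order in (S2) were reversed, then deleting the other letters would give $\sigma_3$, $\sigma_2$, $\sigma_1$ or, after the substitution $x\mapsto x^\om$, the identity $\eta$.

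Conversely, let $\B u$ and $\B v$ be similar. By Lemma~\ref{heavy}, replace the first occurrence of each heavy letter $x$ by $x^\om x^{\om+1}$ and its other occurrences by $x^{\om+1}$. Move all factors $x^{\om+1}$ to the right end, conjugating the simple and double letters that they pass.

The conjugation of a first occurrence of a double letter disappears by~\eqref{comm1}. The conjugation of a second occurrence of $y$ by a letter $x$ that is not relevant to $y$ disappears by~\eqref{comm2} and Remark~\ref{filler}, since $x^\om$ may be inserted at the end of the block of the first $y$. Reduce the remaining exponents modulo $d_0(\B X)$ or $d_*(\B X)$, and omit those equal to zero.

By (S1) and (S3), both words have now become products of the same \emph{symbols}, followed by the same group word. The symbols are
\begin{itemize}
\item a conjugate of each simple letter;
\item the first occurrence $y$ of each double letter, and a conjugate $\B gy\B g^{-1}$ of its second occurrence;
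\item a factor $x^\om$ for each heavy letter $x$, which precedes every symbol conjugated by $x$.
\end{itemize}
The two products differ by permutations within blocks. Pass from one to the other by transposing adjacent symbols that stand in different orders in the two products. This keeps every order common to both. We check that each transposition is valid in $\B X$.

A symbol $x^\om$ commutes with a symbol of the same kind by~\eqref{grp}, and with a first occurrence by~\eqref{comm1}. If it must pass a second occurrence, then $\eta$ holds by (S2). Two first occurrences are transposed by $\Pi_2$ if the letters are twins, and by $\sigma_1$ otherwise.

By (S2), the only other case is a factor $\B gy\B g^{-1}\cdot\B g'y'\B g'^{-1}$ with $y,y'$ twins. Then $\B X\subseteq\B U_m$ by hypothesis. By symmetry, assume that the first $y$ precedes the first $y'$. In its context the factor equals $\B g\B s_0\B g^{-1}$ with $\B g^{-1}\B g'$ substituted for $x$. So $\Pi_3'$ and Remark~\ref{filler} give the transposition.
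\end{proof}

\section{The proof of the ``only if'' part}\label{nec}

In this section $\B V$ is distributive and is neither completely regular nor exceptional.

Every completely regular $\B Y\subseteq\B V$ is commutative. This observation comes from~\cite[Lemma~3.1]{Gspec}. Indeed, otherwise $\B D_1\subseteq\B Y\vee\B C_2$, and $\B D_1$ would be the join of the commutative varieties $\B D_1\wedge\B Y$ and $\B C_2$.

\subsection{Reduction to the case when $\B C_3\nsubseteq\B V$}\label{C3}

Let $\B C_3\subseteq\B V$. We may assume that $\B V$ is non-commutative, since $\widehat{\B Q}_1$ is the variety of all commutative monoids.

The word $yx^2$ is an isoterm for $\B E\vee\B C_3$, so this join contains $\B Y=\var S(yx^2)$. Since $\B Y$ satisfies $x^3y\approx yx^3$, both $\B Y\wedge\B E$ and $\B Y\wedge\B C_3$ satisfy $x^2y\approx yx^2$. This identity fails in $\B Y$. Hence $\B V$ contains neither $\B E$ nor its dual.

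\emph{Suppose that $\B V$ is periodic.} By Lemma~\ref{facts}(iv) and its dual, $x^\om$ is central. Lemma~\ref{groups} gives~\eqref{grp}.

We claim that $d=d_0(\B V)$ equals $1$. Put $\B Y=\B V\wedge\var\{xyx\approx x^{\om+1}yx\}$. The words in which $t$ is simple and $c(x,t)\equiv1\pmod d$ form a stable set for $\B Y$. If $d>1$, then $xtx$ is an isoterm for $\B Y\vee\B C_3$. So $\B D_2=(\B D_2\wedge\B Y)\vee(\B D_2\wedge\B C_3)$. Both terms satisfy $xyx\approx x^2y$, a contradiction.

Thus $x^{\om+1}$ is central, and $\B V$ is tame and has no markers. By Proposition~\ref{wp}, $\B V$ satisfies every \emph{balanced} identity of $\B V^\circ$, that is, every identity of $\B V^\circ$ that preserves all numbers $\occ_x$. All large powers are central in $\B V$. By Proposition~\ref{Gus}(i), $\B V$ or its dual lies in some $\widehat{\B P}_n$, $\widehat{\B Q}_n$ or $\widehat{\B R}_n$.

\emph{Suppose that $\B V$ is not periodic.} Then all its identities are balanced. By the periodic case, each variety $\B V\wedge\var\{x^k\approx x^{k+1}\}$ with $k\ge3$ satisfies, up to duality, one of the systems in Proposition~\ref{Gus}(i). An identity of this variety whose sides are shorter than $k$ holds in $\B V$. One system occurs for infinitely many $k$, so we may assume that $\B V$ satisfies it.

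If this system is $\{x^2y\approx xyx\}$, then Lemma~\ref{facts}(iv) gives $x^cy\approx yx^c$, and $\B V\subseteq\widehat{\B Q}_c$.

Otherwise $x^2$ is central. By the periodic case, some odd power is central in $\B V\wedge\var\{x^3\approx x^5\}$. The identity $x^3\approx x^5$ preserves the parity of $c(x,t)$ for simple $t$. So $\B V$ satisfies an identity $x^atx^b\approx x^{a'}tx^{b'}$ with $a-a'$ odd. After multiplying by $x$ if necessary, we have $a+b=2n+1$. As $x^2$ is central, this identity gives $x^{2n+1}t\approx tx^{2n+1}$. Hence $\B V$ lies in $\widehat{\B P}_n$ or $\widehat{\B R}_n$.

\subsection{Reduction to the case when $\B V$ is rigid}

Now let $\B V$ satisfy $x^2\approx x^{2+m}$. As $\B V$ is not exceptional, we may assume by duality that~\eqref{semi} holds. Then $\B V$ satisfies $\Psi_m$ by Lemma~\ref{groups}. In view of Lemma~\ref{notiso}, we may assume that $xyx$ is an isoterm.

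By Proposition~\ref{Gus}(ii) and Lemma~\ref{lift}, $\B V$ satisfies $\sigma_3$ or $\Pi_2\cup\Pi_3$. In either case it satisfies~\eqref{first}. If it also satisfies~\eqref{second}, then it is tame and its markers are simple. Proposition~\ref{wp} then shows that $\B V\subseteq\B V^\circ\vee\B W_m$, as required.

So let $\B V$ violate~\eqref{second}. Then $\sigma_3$ fails, $\Pi_2$ and $\Pi_3$ hold, $\B V$ is rigid, and $d_*(\B V)>1$.

\subsection{The case when $\B V$ is rigid}

We prove that $\B V\subseteq\B U_m$.

\begin{lemma}
The variety $\B V$ is contained in $\B U_m'$.
\end{lemma}

\begin{proof}
By Proposition~\ref{Gus}(ii), some deduction in $\B V^\circ$ leads from $\B px\B fx\B r$ to a word containing a square. The first word with a square is reached by identities of $\B V$ alone. By Lemma~\ref{lift}, the square is a power of $x$. So this word absorbs $x^m$ on the right, and $\Pi_1'$ holds in $\B V$.

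Suppose that $xyxzx\approx x^{m+1}yxzx$ fails in $\B V$. Put
\[
\B Z=\B V^\circ\wedge\var\{\sigma_3\},\qquad\B Y=\B V\wedge\var\{xyxzx\approx x^{m+1}yxzx,\ \eta\}.
\]
Note that $\B D_2\subseteq\B Z$.

We first show that every word $\B Z$-equivalent to $xyxzx$ begins with $xy$. Such a word has the form $x^ayx^bzx^c$, and $\sigma_3$ does not change words of this form. Lemma~\ref{omega} gives $a\ge1$. Let $\Theta$ be the set of words of this form that are $\B V$-equivalent to one with $a\ge2$. By assumption, $xyxzx\notin\Theta$. Modulo $\B V$, an application of $x^2\approx x^3$ in either direction amounts to a substitution $y\mapsto x^jy$ or $z\mapsto x^jz$, or to right multiplication by $x^j$. These operations preserve $\Theta$. So $\Theta$ is stable for $\B Z$, and $a=1$.

Consider the identity
\begin{equation}\label{iota}
yt\,xy\,sxrx\approx yt\,yx\,sxrx.
\end{equation}
It holds in $\B Z$ by $\sigma_3$. It holds in $\B Y^\circ$, because there the first $x$ may be replaced by $x^\om$ and $\eta$ applies. By distributivity it holds in $\B Y^\circ\vee\B Z=(\B Y\vee\B Z)^\circ$.

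The set $\Omega_1$ of Lemma~\ref{omega}, taken modulo $d_*(\B V)$, is stable for $\B Y$. Indeed, on a word in $\Omega_1$, the two additional identities only insert, delete or move within a block an $m$th power that contains neither $y$ nor $t$. Insertions are made next to a copy of the same factor.

Let $\Xi$ be the set of words $\B w\in\Omega_1$ such that $\B w(y,t,s)=ytys$ and deleting $y$ gives a word $\B Z$-equivalent to $txsxrx$. This set is stable for $\B Y\vee\B Z$. A word in $\Xi$ has exactly one $x$ before $s$. As $d_*(\B V)>1$, it begins with $ytxys$. Hence $\Xi$ is also stable for $x^2\approx x^3$. But $\Xi$ contains just one side of~\eqref{iota}, a contradiction.
\end{proof}

The next proof places one swap inside the context of another. This device is borrowed from Gusev's aperiodic examples in~\cite{Gcom,Gall}.

\begin{lemma}
The variety $\B V$ satisfies $\Pi_3'$.
\end{lemma}

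\begin{proof}
Suppose that $\tau\in\Pi_3'$ fails in $\B V$. It still fails when its frame is enlarged. So we may assume that $\B f$ begins and ends with letters of $\B p$. Let $\B f$ consist of $\kappa$ first and $\lambda$ second occurrences.

Take two copies of $\tau$ over disjoint alphabets, marked by subscripts $1$ and $2$. With new letters $a_i,b_i$, define for $i,j\in\{0,1\}$
\begin{align*}
\B w_{ij}={}&a_1b_1a_2b_2a_3b_3\,\B p_2\B p_1\cdot y_1\,\B f_1a_1a_2a_3\,y_1'\cdot\B q_1\\
&\cdot y_2\,\B f_2a_4\B s_{i,1}\,y_2'\cdot\B q_2\cdot\B s_{j,2}\cdot\B r_2\B r_1\,b_4a_4.
\end{align*}
Here $\B s_{i,\nu}$ is the word $\B s_i$ of copy $\nu$. Let $\xi$ be the identity $\B w_{00}\approx\B w_{10}$ with $a_4$, $b_4$ and the second copy deleted. Let $\B X$, $\B Y$, $\B T$ be defined within $\B V$ by
\begin{equation}\label{three}
\xi,\qquad\B w_{10}\approx\B w_{11},\qquad\B w_{00}\approx\B w_{01},
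\end{equation}
respectively. Since $\xi$ implies $\B w_{0j}\approx\B w_{1j}$, we have $\B X\wedge\B Y\subseteq\B T$. Thus $\B T=(\B T\vee\B X)\wedge(\B T\vee\B Y)$.

Let $\mathcal W$ be the set of words similar to $\B w_{00}$ with respect to $\B V$. In these words the only twins are $y_\nu,y_\nu'$ for $\nu=1,2$. Call the factor between their first occurrences \emph{gap $\nu$}. By (S2), gap~1 contains $\kappa$ first and $\lambda+3$ second occurrences of double letters. For gap~2 these numbers are $\kappa+1$ and $\lambda+2$. A word in $\mathcal W$ has \emph{type} $(i,j)$ if the second occurrences of its twins are ordered as in $\B w_{ij}$.

\emph{Identities of $\B V$ preserve $\mathcal W$ and the type.} Suppose that one of them reverses pair $\nu$, and retain only the letters of copy $\nu$. Both resulting words are similar to the sides of $\tau$. By Proposition~\ref{wpU} they are $\B V$-equivalent to its two sides. So $\tau$ holds in $\B V$, a contradiction.

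\emph{The identities~\eqref{three} preserve $\mathcal W$.} Each has the form
\[
\B a\,y\B gy'\,\B b\,\B s_0\,\B c\approx\B a\,y\B gy'\,\B b\,\B s_1\,\B c,
\]
where all letters of $\B g$ are multiple. An application with substitution $\varphi$ interchanges $\varphi(y)$ and $\varphi((y')^{[1]})$ within a block. These factors contain no first occurrences, and $\varphi(x)$ contains no double letters. The factor $\varphi(y\B gy')$ also lies in one block. So any two interchanged double letters are twins, and a letter of $\varphi(yy')$ is not relevant to a double letter of $\varphi(yy')$. Finally, $m$ divides $\occ_x((y')^{[1]})$. Hence (S1)--(S3) are preserved.

\emph{Which pairs can be reversed.} Suppose that such an application reverses pair $\nu$ of a word $\B w\in\mathcal W$. Then one twin lies in $\varphi(y)$ and the other in $\varphi(y')$. The image of a heavy letter of the identity contains no double letter of $\B w$. The image of a double letter contains at most one: any two would be twins, and the first occurrences of twins in $\B w$ are separated by another double letter. So the double letters in gap $\nu$ come from distinct double letters in $\B g$, first occurrences from first ones and second occurrences from second ones.

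Counting first occurrences shows that $\xi$ cannot reverse pair~2. Counting second occurrences shows that the other two identities cannot reverse pair~1.

Suppose that $\B w_{10}\approx\B w_{11}$ reverses pair~2 of a word of type $(0,j)$. We then get a bijection between the two sets of $\lambda+2$ double letters whose second occurrences lie in $\B g$ and in gap~2. It preserves both the order of second occurrences and the order of first occurrences. By (S1) and (S2), the permutation relating these two orders in $\B w$ is the same as in $\B w_{00}$. It differs by a transposition from the one in $\B w_{10}$ and $\B w_{11}$. So no such bijection exists.

Thus $\B T$ preserves $i$, the variety $\B X$ preserves $j$, and $\B Y$ preserves the type $(0,0)$. The set of words of type $(0,0)$ is therefore stable for $\B T\vee\B X$ and for $\B T\vee\B Y$, hence for $\B T$. This contradicts $\B w_{00}\approx\B w_{01}$.
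\end{proof}

This completes the proof of the ``only if'' part.

\section{The proof of the ``if'' part: all varieties except $\B U_m$}\label{suf}

Distributivity passes to subvarieties and to duals. So we consider only the varieties named in Theorem~\ref{main}.

\subsection{Reduction to aperiodic parts of joins}

\begin{lemma}\label{emb}
Let $\B V$ be a tame variety satisfying $x^n\approx x^{n+m}$. Suppose that
\begin{equation}\label{join}
(\B X\vee\B Y)^\circ=\B X^\circ\vee\B Y^\circ
\end{equation}
for all $\B X,\B Y\subseteq\B V$. Then $\B X\mapsto(\B X^\circ,e(\B X),d_0(\B X),d_1(\B X),\dots)$ embeds $L(\B V)$ into the product of $L(\B V^\circ)$ and copies of the lattice of divisors of $m$. In particular, $\B V$ is distributive if $\B V^\circ$ is.
\end{lemma}

\begin{proof}
The map is injective by Proposition~\ref{wp}, and it preserves joins. By Lemma~\ref{ed}, it remains to show that $q=\gcd(d_k(\B X),d_k(\B Y))$ divides $d_k(\B X\wedge\B Y)$ for $k\ge1$.

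Let $q>1$. Then $\B V\subseteq\B K_m$. By Lemma~\ref{H}(iii), $\B X^\circ$ and $\B Y^\circ$ violate $\alpha_k$. By Proposition~\ref{K} they contain $\B F_k$. So $x_k$ has depth $k$ throughout any deduction of~\eqref{eps} in $\B X\wedge\B Y$. By Lemma~\ref{H}(ii), $c(x,x_k)$ is constant modulo $q$ along the deduction. Hence $q$ divides $j$.
\end{proof}

To verify~\eqref{join}, put $\B Z=\B X^\circ\vee\B Y^\circ$. Call an identity \emph{good} if it preserves $c(x,z)$ modulo $m$ whenever $z=\infty$ or $z$ is a marker for $\B X$ or $\B Y$. By Proposition~\ref{wp}, a good identity of $\B Z$ holds in $\B X\vee\B Y$. So \emph{it suffices to define $\B Z$ within $\B V^\circ$ by good identities}.

If $\B Z$ is commutative, then so are $\B X$ and $\B Y$ by Lemma~\ref{facts}(ii), and there are no markers. We can then use $xy\approx yx$ and $x^k\approx x^{k+m}$ for a suitable $k\ge0$. From now on $\B Z$ is non-commutative, so that $\B D_1\subseteq\B Z$.

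\subsection{The variety $\B K_m$}

We have $\B K_m^\circ=\B K_1$. Consider the identity that defines $\B Z$ according to Proposition~\ref{K}.

In case (a), the letters $x_k,y_k$ are not markers by Lemma~\ref{H}(iii), so the identity is good. In case (b), it is equivalent within $\B K_1$ to $x^\om z\B w\approx zx^\om\B w$. For one direction substitute $x^\om$ for $x$. For the other use
\[
xzx\B w\approx xzx^2\B w\approx x^3z\B w\approx zx^2\B w.
\]
The new identity is good because $x$ has infinite depth. In case (c), the identity is equivalent within $\B K_1$ to the good identity $yy'zy\B w\approx yy'y^\om zy\B w$.

By Lemma~\ref{emb}, $\B K_m$ is distributive.

\subsection{Two lemmas on aperiodic varieties}

Let $\B Z\supseteq\B D_1$ be aperiodic and satisfy~\eqref{semi}, and let $t$ be a simple letter of $\B u$ or $t=\infty$. Denote by $I_{x,t}\B u$ the word with $x^\om$ inserted immediately before $t$, or at the end if $t=\infty$. This operation respects equivalence. Say that $x$ is \emph{active} at $t$ if $\B Z$ satisfies $\B u\approx I_{x,t}\B u$. Equivalently, some word equivalent to $\B u$ has the factor $x^\om$ before $t$. We write $\bar{\B u}$ for the word obtained from $\B u$ by deleting all multiple letters except $x$.

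The varieties $\widehat{\B P}_n$ and $\widehat{\B R}_n$ satisfy $\Pi_1$. For $\widehat{\B R}_n$ this was shown in the proof of Proposition~\ref{Gus}. In both we can repeatedly take a closest pair of equal letters in a block of $\B u$, bring them together by Remark~\ref{filler}, and move the square to the front. This gives
\begin{equation}\label{nf}
\B u\approx\B s\B u',
\end{equation}
where $\B s$ is a product of squares of letters and $\B u'$ retains at most one occurrence of each letter from each block of $\B u$. In $\widehat{\B Q}_n$, all occurrences of a letter can be brought together.

\begin{lemma}\label{pump1}
Let $\B Z$ satisfy $\B u\approx\B v$ with $\occ_x(\B u)\ne\occ_x(\B v)$.
\begin{itemize}
\item[(i)] If $x^2$ is central in $\B Z$, then $x$ is active at $\infty$ in $\bar{\B u}$.
\item[(ii)] If $\B Z$ lies in $\widehat{\B P}_n$, $\widehat{\B Q}_n$ or $\widehat{\B R}_n$, then $x$ is active at $\infty$ in $\B u$.
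\end{itemize}
\end{lemma}

\begin{proof}
(i) Write
\begin{equation}\label{bar}
\bar{\B u}=x^{k_0}t_1x^{k_1}\cdots t_rx^{k_r},\qquad\bar{\B v}=x^{\ell_0}t_1x^{\ell_1}\cdots t_rx^{\ell_r}.
\end{equation}
We use induction on $r$. The case $r=0$ follows from aperiodicity. If some $k_i$ is even, then $x^{k_i}$ is central. So $\bar{\B u}$ is equivalent to an instance, fixing $x$, of the word obtained by deleting a simple letter adjacent to block $i$. The induction hypothesis applies to that word. The same argument works if some $\ell_i$ is even. If all exponents are odd, then up to symmetry $\bar{\B v}\approx\bar{\B u}x^j$ with $j>0$. Hence $\bar{\B u}\approx\bar{\B u}x^j\approx\bar{\B u}x^\om$.

(ii) In $\widehat{\B Q}_n$, bring all occurrences of $x$ together and use $x^{\occ_x(\B u)}\approx x^\om$. In the other cases, \eqref{nf} shows that $\B u$ is equivalent to an instance of $\bar{\B u}$ fixing $x$, and (i) applies.
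\end{proof}

\begin{lemma}\label{pump2}
Let $\B Z\subseteq\var\Psi_1$ be distributive and satisfy $\B u\approx\B v$. If $c_{\B u}(x,t)\ne c_{\B v}(x,t)$, where $t$ is simple or $t=\infty$, then $x$ is active at $t$ in $\B u$.
\end{lemma}

\begin{proof}
First, if $x\B wx$ is a factor of a block, then $x$ is active at the end of this block. Indeed, by induction on the length of $\B w$, the letters repeated in $\B w$ are active at $\infty$. So Remark~\ref{filler} and Proposition~\ref{Gus}(ii) apply.

Next, it suffices to treat the words~\eqref{bar}. If all $k_j\le1$, then $\B u$ is an instance of $\bar{\B u}$. Otherwise take the least $j$ with $k_j\ge2$. Then $\bar{\B u}\approx x^{k_0}t_1\cdots t_jx^2t_{j+1}\cdots t_r$, and by the first paragraph $\B u$ is equivalent to an instance of this word. In both cases the substitution fixes $x$, and the image of $t_i$ contains $t_i$.

Let $i$ be least with $k_i\ne\ell_i$, say $k_i<\ell_i$. Block $i$ precedes $t$. We are done if $\ell_j\ge2$ for some $j\le i$. So let $k_i=0$, $\ell_i=1$, and $k_j=\ell_j\le1$ for $j<i$.

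Suppose that $k_j=1$ for some $j<i$, and take the greatest such $j$. Delete $t_{j+1},\dots,t_i$ from both words. Then reinsert their product just before $t_{i+1}$, or at the end if $i=r$. This leaves $\bar{\B u}$ unchanged and creates a factor $x^2$ before $t$ in $\bar{\B v}$, as required.

Otherwise $i<r$ and $\B Z$ satisfies $t_{i+1}x^a\approx xt_{i+1}x^b$ for some $a,b$. Then $x^2$ is central, and it is enough to show that $x$ is active at $\infty$. By Lemma~\ref{pump1}(i), we may assume that $x$ occurs equally often in both words. We may also assume that all $\ell_j\le1$. Keep one simple letter between each two consecutive occurrences of $x$ in $\bar{\B v}$, the first of these letters being $t_{i+1}$, and delete the other simple letters. Now $\bar{\B v}$ is an instance of its own reduct. The reduct of $\bar{\B u}$ has as many occurrences of $x$ as blocks, and its first block is empty. So it contains $x^2$.
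\end{proof}

\subsection{The varieties $\B Z\vee\B W_m$}\label{ZW}

Let $\B X\vee\B Y$ satisfy $\Psi_m$, \eqref{second} and~\eqref{first}, and let $\B X^\circ\vee\B Y^\circ$ be distributive. We verify~\eqref{join}.

Take an identity $\B u\approx\B v$ of $\B X^\circ\vee\B Y^\circ$. Consider the pairs $(x,t)$, with $t$ simple or $\infty$, for which $j=c_{\B u}(x,t)-c_{\B v}(x,t)\ne0$. For each such pair, replace $t$ in $\B v$ by $t^{[j]}$, or append $x^{\om+j}$ if $t=\infty$. Call the result $\B v'$. Modulo $\Psi_1$ these operations coincide with $I_{x,t}$. By Lemma~\ref{pump2}, the identities $\B v\approx I_{x,t}\B v$ and $\B u\approx\B v'$ hold in $\B X^\circ\vee\B Y^\circ$. They are good, and together with $\Psi_1$ they imply $\B u\approx\B v$. This proves~\eqref{join}.

Now let $\B Z$ be any distributive subvariety of $\var\Psi_1$. The variety $\B Z\vee\B D_1$ equals $\B Z$ or $\B D_1$, so it is distributive. By what we have just proved, $(\B Z\vee\B W_m)^\circ=\B Z\vee\B D_1$. Therefore~\eqref{join} holds throughout $L(\B Z\vee\B W_m)$, and Lemma~\ref{emb} applies.

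\subsection{The varieties $\widehat{\B P}_n$, $\widehat{\B Q}_n$ and $\widehat{\B R}_n$}\label{PQR}

Let $\B V$ be one of these varieties. All large powers are central in $\B V$. So its periodic subvarieties are tame and have no markers. The argument of Subsection~\ref{ZW}, with $t=\infty$ only and with Lemma~\ref{pump1}(ii), proves~\eqref{join} for them. By Lemma~\ref{emb} and Proposition~\ref{Gus}(i), every periodic subvariety of $\B V$ is distributive.

Let $\B X,\B Y,\B Z\subseteq\B V$ be arbitrary, and let $\B u\approx\B v$ hold in $\B X\vee(\B Y\wedge\B Z)$. We show that it holds in $\B T=(\B X\vee\B Y)\wedge(\B X\vee\B Z)$. Put $A=\con(\B u\B v)$. A subscript $k$ will denote the meet with $\var\{x^k\approx x^{k+k!}\}$. Take $k$ greater than the length of $\B u$, and so large that this operation fixes the periodic varieties among $\B X,\B Y,\B Z$. Since $\B V_k$ is distributive, $\B u\approx\B v$ has a deduction over $A$ each step of which holds in $\B X_k\vee\B Y_k$ or in $\B X_k\vee\B Z_k$. If all three varieties are periodic, we are done.

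Suppose that $\B X$ is non-periodic, or that both $\B Y$ and $\B Z$ are. Then both joins contain $\B C_k$, so all words in the deduction have the length of $\B u$. A word shorter than $k$ has the same class for $\B X_k$ as for $\B X$, and likewise for $\B Y$ and $\B Z$. So every step holds in $\B T$.

By symmetry, it remains to treat the case when $\B X,\B Z$ are periodic and $\B Y$ is not. For large $k$, the $k!$th powers are central in $\B V$. Also, for large $k$, the periodic variety $\B X\vee\B Z$ satisfies $\B w\approx\B wx^\om$ whenever $\con(\B w)\subseteq A$ and $\occ_x(\B w)\ge k$. This follows from~\eqref{nf} and the sentence after it, since $\B w$ has at most $|A|+1$ blocks.

Let $\B w\approx\B w'$ be a step that holds in $\B X\vee\B Y_k$. Identities of $\B Y_k$ preserve the set of letters that occur at least $k$ times. Hence $\B Y$ satisfies $\B w\B g\approx\B w'\B g'$, where $\B g,\B g'$ are products of $k!$th powers of words in such letters. The variety $\B X\vee\B Z$ satisfies $\B w\approx\B w\B g$ and $\B w'\approx\B w'\B g'$. Therefore $\B w\B g\approx\B w'\B g'$ holds in $\B X\vee\B Y$, and $\B w\approx\B w'$ holds in $\B T$. Thus $\B V$ is distributive.

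\section{The proof of the ``if'' part: the variety $\B U_m$}\label{sufU}

By Lemma~\ref{heavy}, in $\B U_m^\circ$ a heavy letter may be inserted anywhere after its first occurrence. Together with Remark~\ref{filler}, this gives all identities in Proposition~\ref{Gus}(iii). So $\B U_m^\circ$ is distributive. It suffices to show that
\[
\B X\mapsto(\B X^\circ,\ e(\B X),\ d_0(\B X),\ d_*(\B X))
\]
is a lattice embedding of $L(\B U_m)$.

If $d_*(\B X)=1$, then $\B X$ satisfies~\eqref{second} and~\eqref{first}, and Proposition~\ref{wp} recovers $\B X$ from its image. If $d_*(\B X)>1$, then $\B X$ is rigid, and it is recovered by Lemma~\ref{omega} and Proposition~\ref{wpU}. So the map is injective. Note that in both cases $\B X$ satisfies $\sigma_1$ or $\eta$ whenever $\B X^\circ$ does.

Meets are preserved in the first three coordinates by the definition of $\B X^\circ$ and Lemma~\ref{ed}. Let $q=\gcd(d_*(\B X),d_*(\B Y))>1$. By Lemma~\ref{omega}, the set $\Omega_0$ taken modulo $q$ is stable for $\B X$ and for $\B Y$. Hence $d_*(\B X\wedge\B Y)=q$.

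For joins we need only~\eqref{join}. If $\B X$ and $\B Y$ both satisfy~\eqref{second}, it was proved in Subsection~\ref{ZW}. Otherwise both sides of~\eqref{join} are rigid aperiodic subvarieties of $\B U_m$. By Proposition~\ref{wpU}, such a variety is determined by which of $\sigma_1$ and $\eta$ it satisfies. If one of these identities holds in $\B X^\circ\vee\B Y^\circ$, then it holds in $\B X$ and $\B Y$, hence in $(\B X\vee\B Y)^\circ$. The converse is obvious. So~\eqref{join} holds.

Theorem~\ref{main} is proved.\qed

\section{Corollaries}\label{cor}

For non-periodic varieties the classification needs no additional hypothesis.

\begin{corollary}
A non-periodic monoid variety is distributive if and only if it or its dual is contained in $\widehat{\B P}_n$, $\widehat{\B Q}_n$ or $\widehat{\B R}_n$ for some $n$.\qed
\end{corollary}

Let $\B A_m$ be the variety of Abelian groups of exponent dividing $m$.

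\begin{corollary}\label{split}
A periodic variety $\B V\supseteq\B C_3$ is distributive if and only if $\B V=\B Z\vee\B A_m$ for some $m$ and some distributive aperiodic variety $\B Z$. In this case $L(\B V)\cong L(\B Z)\times L(\B A_m)$.
\end{corollary}

\begin{proof}
Let $\B V$ be distributive. By Subsections~\ref{C3} and~\ref{PQR}, the map $\B X\mapsto(\B X^\circ,e(\B X))$ is a lattice embedding. It sends $\B Y\vee\B A_d$ to $(\B Y,d)$ whenever $\B Y\subseteq\B V^\circ$ and $d$ divides $e(\B V)$. This gives both decompositions.

Conversely, if $\B Z\vee\B A_m$ contains $\B C_3$, then so does $\B Z$. Hence $\B Z$ lies, up to duality, in some $\widehat{\B P}_n$, $\widehat{\B Q}_n$ or $\widehat{\B R}_n$. Each of these contains $\B A_m$.
\end{proof}

The hypothesis $\B V\supseteq\B C_3$ cannot be omitted. For $m>1$, the variety $\B W_m$ violates $t^{[1]}\approx x^\om tx^\om$, which holds in every join of an aperiodic variety with some $\B A_d$. The varieties $\B K_m$ and $\B U_m$ contain $\B W_m$, so they violate it too.

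\begin{corollary}
Let $\B C$ be a non-completely regular chain variety and let $\B G$ be a periodic variety of groups. Then $\B C\vee\B G$ is distributive if and only if $\B G$ is Abelian.
\end{corollary}

\begin{proof}
Necessity was noted at the beginning of Section~\ref{nec}. By~\cite[Theorem~1.1]{GV}, $\B C$ lies up to duality in $\widehat{\B P}_1$, $\widehat{\B Q}_1$, $\widehat{\B R}_1$ or $\B K_1$. So $\B C\vee\B A_m$ lies up to duality in one of the first three varieties or in $\B K_m$.
\end{proof}

Our arguments rely on~\eqref{semi} and do not reach the exceptional varieties. The first case to settle there is the following.

\begin{question}
Is $\B Z\vee\B A_m$ distributive for every $m$ and every exceptional distributive aperiodic variety $\B Z$?
\end{question}

\end{document}
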